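\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Stick-slip versus steady friction]{Stick-slip versus steady friction for a structured model of adhesion with Bell's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully coupled Mili\v si\'c--Oelz model of adhesion by transient elastic linkages, with Bell's exponential off-rate. When the lifetime $\e$ of the linkages tends to zero, the model reduces formally to the friction law of steady sliding. We prove that this reduction can fail, even for a binding site which starts at rest in equilibrium and is pulled by a constant force.

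For every large on-rate $\beta$ and an explicit interval of loads, the position converges at rate $\e$ to the solution of another friction law, whose velocity is smaller by a power of $\beta$. This velocity is the mean speed of an attracting periodic stick-slip motion, which we construct. The formal law also fails for a bounded Lipschitz off-rate. For slightly larger loads the site tears off, although steady sliding is possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cells transmit forces through protein bonds which form, stretch and break on a short time scale. Continuum models of cell motility replace these bonds by a friction term, derived as a formal limit of fast turnover \cite{OS}. Mili\v si\'c and Oelz \cite{MO1,MO2,MO3} set out to justify this limit for a single binding site. The site has position $z_\e(t)$ and is pulled by a force $f(t)$. Its linkages have an age distribution $\rho_\e(t,a)$ which solves
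\begin{equation}\label{eq.rho}
\left\{\begin{aligned}
&\e\dt\rho_\e+\partial_a\rho_\e+\zeta(u_\e)\rho_\e=0,&&t>0,\ a>0,\\
&\rho_\e(t,0)=\beta\,(1-\mu(t)),\qquad \mu(t):=\textstyle\int_0^\infty\rho_\e(t,a)\,da,&&t>0,\\
&\rho_\e(0,a)=\rho_I(a),&&a\ge0.
\end{aligned}\right.
\end{equation}
Here $\beta$ is the on-rate, and the off-rate $\zeta$ depends on the elongation $u_\e$. The position is determined by the balance of forces
\begin{equation}\label{eq.z}
\int_0^\infty u_\e\rho_\e\,da=f(t)\quad(t\ge0),\qquad u_\e(t,a):=\frac{z_\e(t)-z_\e(t-\e a)}{\e},
\end{equation}
with a given past $z_\e=z_p$ for $t<0$. Formally $u_\e\to a\,\dt z_0$ as $\e\to0$, which leads to the friction law
\begin{equation}\label{eq.formal}
F(\dt z_0)=f,\qquad F(v):=\frac{\beta\int_0^\infty uS_v(u)\,du}{v+\beta\int_0^\infty S_v(u)\,du},\qquad S_v(u):=\exp\Big(-\frac1v\int_0^u\zeta\Big),
\end{equation}
for $v>0$, with $F$ odd. This is the force-velocity relation of steady sliding. It goes back to Schallamach \cite{Sch} and is widely used for cell adhesion \cite{SW,SS,Sens}.

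When the off-rate is a prescribed function of age and time, the formal limit is correct, and the initial linkages are forgotten \cite{MO1,MO2,AM}. Convergence is also known for prescribed kinetics with space dependence \cite{MO4} or with nonlinear springs \cite{MS}. For the fully coupled system these works only treat a fixed $\e$. Well-posedness is proved in \cite{MO2} for bounded $\zeta$ and in \cite{MO3} for Lipschitz $\zeta$, together with sufficient conditions for global existence and for tear-off. The article \cite{MO3} names the limit $\e\to0$ as the final aim of this programme. It also singles out Bell's law \cite{Bell},
\[
\zeta(u)=e^{|u|},
\]
as the natural off-rate which its methods do not reach.

\bigskip

In this article we compute the limit $\e\to0$ for Bell's law and the simplest data, and we find that it is not \eqref{eq.formal}. Let $\beta$ be large and fixed, and put $\vp:=f/\ln\beta$. For $\vp$ in the interval $J:=(2e^{-1/3}-1,\,1/2)$ define $\alpha(\vp)\in(e^{-1/3},1)$ by
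\begin{equation}\label{eq.alpha}
3\alpha\,(1-\ln\alpha)=2\,(1+\vp).
\end{equation}
Then $\alpha(\vp)<2\vp$. For instance $\alpha(0.47)\approx0.81$, whereas $2\vp=0.94$. Our results are the following, where $o(1)$ refers to $\beta\to\infty$.
\begin{enumerate}[i)]
\item Under a constant load in any given compact part of $J$, the system has an attracting periodic stick-slip solution. Its mean speed is $V_\beta(\vp)=\beta^{\alpha(\vp)+o(1)}$, while the slowest solution of \eqref{eq.formal} is $\beta^{2\vp+o(1)}$ (Theorem~\ref{thm.per} and Lemma~\ref{lem.F}).
\item Suppose that the site starts at or near rest, that $\vp(0)\in[0.47,0.48]$, and that $\vp$ is Lipschitz and stays in that compact part of $J$. Then the site remains attached and
\[
z_\e(t)=\int_0^tV_\beta(\vp(\tau))\,d\tau+O(\e)
\]
(Theorem~\ref{thm.main}). So the limit obeys a friction law, but violates \eqref{eq.formal} at all times. The formal law also fails for a bounded Lipschitz off-rate (Corollary~\ref{cor.bounded}).
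\item If instead $\vp(0)\in[0.495,0.5]$, the site tears off within a time $O(\e)$ (Theorem~\ref{thm.tear}). This includes loads for which \eqref{eq.formal} has a solution.
\end{enumerate}
The threshold on $\beta$ comes from a compactness argument and is not explicit. It matters that the load is already present at $t=0$, as it may be in the convergence theorems of \cite{MO1,MO2}. We make no claim about loads raised slowly from zero.

Stick-slip motion of such linkages is well known when they are pulled through an external spring \cite{FKU,CO,Sens}. The instability found in \cite{Sens} requires a velocity beyond the maximum of $F$. Here there is no spring, and the force is constant and below that maximum. The closest mechanism we know is the synchronization of myosin heads in Duke's stochastic model of muscle \cite{Duke}. The avalanches below are of the kind familiar from fibre bundles \cite{HK}. Periodic solutions of related mean-field equations for neurons have been obtained by Hopf bifurcation \cite{CTV} and in a limit of large delay \cite{PSR}. We know of no earlier result of the type i)--iii), and our proofs do not rely on these works.

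A formal computation explains \eqref{eq.alpha}. Measure elongations in units of $\ln\beta$. For large $\beta$ only the most stretched linkages break. They are replaced at once if their elongation is below $1$, and they break too fast to be replaced if it is above $1$. Suppose that a group of linkages of total mass $q$ has a leading part with common elongation $b<1$, and that the remaining mass $1-q$ has just attached. After a mass $x$ has broken and been replaced, the elongation of the leading part is $be^x$. It reaches $1$ at $x=\ln(1/b)$, and the rest of the group then breaks in an avalanche. The surviving linkages form the next group, with
\[
q^+=1-q+\ln(1/b),\qquad q^+b^+=\vp+1-b+b\ln b .
\]
The fixed point of this map has $b=\alpha(\vp)$. A cycle lasts about $\e\beta^{-b}$, which gives the speed $\beta^{\alpha}$.

In Section~\ref{sec.prel} we rewrite the model in terms of the anchoring points of the linkages. Section~\ref{sec.cycle} justifies the computation above for one cycle. Section~\ref{sec.inv} constructs an invariant set of states and shows that the site at rest enters it. In Section~\ref{sec.contr} we prove that the return map is a contraction on this set. Sections~\ref{sec.lim} and \ref{sec.tear} treat the limit $\e\to0$ and tear-off.

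\section{Hypotheses, reformulation and preliminary results}\label{sec.prel}

\subsection{Hypotheses}

\begin{assu}\label{ass.rates}
The off-rate is $\zeta(u)=e^{|u|}$, the on-rate $\beta$ is constant, and $f$ is Lipschitz on $[0,T_0]$. We set $N:=\ln\beta$, and we fix a compact interval $I$ with $[0.47,0.48]\subset I\subset J$.
\end{assu}

\begin{assu}\label{ass.data}
For a small $\eta_0>0$, to be chosen depending only on $I$,
\begin{enumerate}[a)]
\item $\rho_I$ is nonnegative and bounded, and $1-\eta_0\le\int_0^\infty\rho_I\,da<1$,
\item $z_p$ is nondecreasing and Lipschitz, $z_p(0)=0$, and $\operatorname{Lip}(z_p)^2\int_0^\infty a^2\rho_I\,da\le\eta_0$.
\end{enumerate}
\end{assu}

The unloaded equilibrium $z_p=0$, $\rho_I=\beta e^{-a}/(1+\beta)$ satisfies Assumption~\ref{ass.data} when $\beta\ge1/\eta_0$. Constants $C$ do not depend on $N$, constants $C_N$ may, and $o(1)$ refers to $N\to\infty$.

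\begin{lemma}\label{lem.F}
Uniformly for $\gamma$ in compact subsets of $(0,1)$, both $F(\beta^\gamma)$ and $\sup_{0<v\le\beta^\gamma}F(v)$ equal $(\gamma/2+o(1))N$. The same holds for the off-rate $\min(e^{|u|},\beta^4)$.
\end{lemma}
\begin{proof}
For $v=\beta^\gamma$ one has $S_v(Nu)\to\mathbf 1_{\{u<\gamma\}}$, with an exponentially decaying majorant. This gives the value of $F(\beta^\gamma)$ and shows that $\int uS_v/\int S_v=(\gamma/2+o(1))N$. The last quotient is an upper bound for $F(v)$. It increases with $v$, because $S_{v_2}/S_{v_1}$ increases with $u$ when $v_2>v_1$.
\end{proof}

\subsection{The distribution of anchoring points}

We measure time in units of $\e/\beta$, and we set $h:=z_\e/(\e N)$ and $\vp:=f/N$. This scaled time is denoted by $t$ in all proofs. A linkage is \emph{anchored} at the point $y$ where the site was when it formed. Let $\nu_t$ be the distribution of anchors, and let $m:=1-\mu$. Integration along characteristics turns \eqref{eq.rho}--\eqref{eq.z} into
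\begin{equation}\label{eq.nu}
\left\{\begin{aligned}
&\nu_t=e^{-\int_0^t\zeta_N(h(\tau)-y)d\tau}\,\nu(dy)+\int_0^tm(t')\,e^{-\int_{t'}^t\zeta_N(h(\tau)-h(t'))d\tau}\,\delta_{h(t')}\,dt',\\
&\mu(t)=\int d\nu_t,\qquad\int(h(t)-y)\,d\nu_t=\vp(t).
\end{aligned}\right.
\end{equation}
Here $\zeta_N(u)=e^{N(|u|-1)}$, and $\nu$ is the image of $\rho_I\,da$ under $a\mapsto z_p(-\e a)/(\e N)$. The parameter $\e$ now enters only through the data.

A \emph{state} is a positive measure $\nu$ on $\mathbb R$ with mass in $(0,1]$ and finite second moment. We always write
\[
q:=\int d\nu,\qquad D:=\int y\,d\nu,\qquad b:=h(0)=\frac{\vp(0)+D}{q}.
\]
The notation $\nu^N\Rightarrow\nu$ means convergence against continuous functions of at most quadratic growth. A load is \emph{slow} if $0.4\le\vp\le0.6$ and $|\dt\vp|\le e^{-2N}$.

\begin{proposition}\label{prop.wp}
Let $\ln\zeta_N$ be Lipschitz and $\vp$ continuous. For every state, \eqref{eq.nu} has a unique maximal solution with $h,\mu$ continuous on $[0,T^*)$ and $0<\mu\le1$. Suppose moreover that $\zeta_N$ is nondecreasing, $\zeta_N(0)=e^{-N}$, $N\ge1$, and that the load is slow. Then $h$ is strictly increasing, and $T^*<\infty$ implies $\inf\mu=0$.
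\end{proposition}
\begin{proof}
We use the map $(h,\mu)\mapsto\big((\vp+\int y\,d\nu_t)/\int d\nu_t,\ \int d\nu_t\big)$, with $m$ replaced by its positive part, on a small ball around $(b,q)$ in $C([0,\tau])^2$. On this ball the off-rate of a given linkage varies by a bounded factor. A change of size $\kappa$ in $h$ therefore changes the survival factor of an initial linkage by at most $C_N\kappa\min(1,\tau\zeta_N(b-y))$. By dominated convergence, the integral of this minimum against $(1+|y|)\nu$ tends to zero with $\tau$. The new linkages contribute a Lipschitz constant $O(\tau)$. So the map is a contraction of the ball for small $\tau$.

The product of off-rate and survival factor is at most $C_N/t$, so we may differentiate for $t>0$. We get $\dt\mu\le(1-\mu)_+$, hence $\mu\le1$, and for Lipschitz loads
\begin{equation}\label{eq.ode}
\dt\mu=m-\int\zeta_N(h-y)\,d\nu_t,\qquad\mu\,\dt h=\dt\vp+\int(h-y)\zeta_N(h-y)\,d\nu_t .
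\end{equation}
If $\zeta_N$ is nondecreasing, then $u\zeta_N(u)\ge e^{-N}u$ for all real $u$. Thus $\mu\,\dt h\ge e^{-N}\vp-e^{-2N}>0$. Finally let $T^*<\infty$ and $\inf\mu>0$. The force balance gives $|h(t)|\le C_N(1+\int_0^t|h|)$, so $h$ is bounded. Then $h$ and $\nu_t$ have limits at $T^*$, and the solution can be continued, which is a contradiction.
\end{proof}

From now on we take $\zeta_N(u):=e^{N(u-1)}$ for all real $u$. If $\nu$ is supported in $(-\infty,b]$, as it is for our data, all elongations stay nonnegative because $h$ increases. We then obtain the unique solution for Bell's law.

\subsection{A change of clock}

We introduce the new time $s:=\int_0^te^{N(h-1)}$. A prime denotes $d/ds$, and
\[
\lambda:=t'=e^{N(1-h)},\qquad k_s(y):=1-\exp(-se^{-Ny}).
\]
An initial linkage anchored at $y$ has broken by time $s$ with probability $k_s(y)$. Let $B:=\int_0^tm$ be the mass of the linkages formed so far. The broken linkages have mass $x$ and first moment $R$, where
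\begin{equation}\label{eq.xR}
\begin{aligned}
x&=x^\circ+\int_0^sk_{s-r}(h(r))\,dB(r),&x^\circ&:=\int k_s\,d\nu,\\
R&=R^\circ+\int_0^sh(r)k_{s-r}(h(r))\,dB(r),\qquad&R^\circ&:=\int yk_s\,d\nu .
\end{aligned}
\end{equation}
The system becomes
\begin{equation}\label{eq.sys}
\mu=q+B-x,\qquad B'=\lambda m,\qquad h\mu=\vp+D+\int_0^sh\,dB-R,
\end{equation}
and in differential form
\begin{equation}\label{eq.diff}
dm=dx-m\,dt,\qquad\mu\,dh=h\,dx-dR+d\vp .
\end{equation}
For the unknowns $(\mu,h\mu,t)$ this is a Volterra system of the second kind with smooth kernels. The state enters only through the forcing terms $q-x^\circ$ and $D-R^\circ$. As long as $h$ is bounded and $\mu$ is bounded below, the solution therefore depends in a Lipschitz way on these terms and on the load. For a constant load it is smooth in $s>0$ and in any parameter on which $\nu$ depends affinely.

\section{One cycle of creep and avalanche}\label{sec.cycle}

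\subsection{The limit of large on-rates}

Fix a constant load $\vp\in(0.4,0.6)$. Let $\nu$ be a state whose support has minimum $0$ and maximum $\ell$. Its quantile function is $Y(x):=\inf\{y:\nu((-\infty,y])>x\}$ for $0\le x<q$, with $Y(q):=\ell$. Let $H$ solve $dH/dx=H-Y$ with $H(0)=b$. We call $\nu$ \emph{admissible} if $\ell<b<1$ and there is $x_c\in(0,q)$ such that
\begin{enumerate}[({A}1)]
\item $Y$ is continuous on $[0,x_c]$, $H-Y<1$ on $[0,x_c)$, and $H(x_c)-Y(x_c)=1$,
\item $Y(x)-Y(x_c)<x-x_c$ for $x_c<x\le q$.
\end{enumerate}
Its \emph{successor} $\nu^+$ is the sum of $(1-q)\delta_0$ and of the image of Lebesgue measure on $[0,x_c]$ under $H-b$. Thus
\[
q^+=1-q+x_c,\qquad D^+=\int_0^{x_c}(H-b)\,dx,\qquad b^+=\frac{\vp+D^+}{q^+}.
\]
The quantile function of a successor is Lipschitz with slope less than $1$ almost everywhere, so (A2) is automatic for it.

On $[x_c,q]$ we redefine $H$ by the avalanche equation $(1-x+x_c)\,dH/dx=H-Y$. Integration gives $H(q)=b+b^+$. Let $\tilde H$ be any Lipschitz function with $\tilde H(x_c)=H(x_c)$ and $d\tilde H/dx\ge\tilde H-Y$ beyond $x_c$. Then
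\begin{equation}\label{eq.aval}
\tilde H(x)\ge H(x_c)+x-x_c,\qquad\inf_{x\ge x_c+\kappa}(\tilde H-Y)>1\quad\text{for all }\kappa>0 .
\end{equation}
Indeed, by (A2) the difference $G$ of the two sides of the first inequality satisfies $dG/dx\ge G$ and $G(x_c)=0$. The second inequality follows from (A2) and the upper semicontinuity of $Y$. Taking $\tilde H=H$, we see that there is a number $c$ with
\begin{equation}\label{eq.c}
\ell<c<\min(b,\ b+b^+-1).
\end{equation}
For finite $N$, a \emph{cycle} is the evolution from $s=0$ to $s_*:=e^{cN}$. We denote its duration by $T:=t(s_*)$. The \emph{return map} $\cT$ sends the initial state to $\nu_T$ translated by $-h(0)$.

\begin{proposition}\label{prop.cycle}
Let $\nu$ be admissible and let $c$ satisfy \eqref{eq.c}. Let $N\to\infty$, with states $\nu^N\Rightarrow\nu$ and slow loads such that $\vp^N(0)\to\vp$. For large $N$ the cycle is completed, with $T\le e^N$, $B\le2$ and $\mu\ge1/C$. Moreover,
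\begin{enumerate}[i)]
\item as functions of $x^\circ$, $h\to H$ uniformly and $B\to1-q+\min(x^\circ,x_c)$ locally uniformly on $(0,q]$,
\item for each $\kappa>0$, the time spent with $h\ge H(x_c)+\kappa$ is exponentially small in $N$,
\item $h(T)\to b+b^+$ and $\cT\nu^N\Rightarrow\nu^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
We stop the solution when $s=s_*$ or $h=b+b^++1$, and we argue along subsequences.

\emph{a) Bounds.} Since $h\ge h(0)\to b>c$, we have $t\le s_*e^{N(1-h(0))}\le e^N$. Hence the load changes by at most $e^{-N}$. A new linkage breaks with probability at most $s_*e^{-Nh(0)}$, which is exponentially small. So $B\le2$, and $x-x^\circ$ and $R-R^\circ$ are exponentially small. The force balance gives $\vp^N\le h\mu+\int_{y<0}|y|\,d\nu^N$, whence $\mu\ge1/C$. By Proposition~\ref{prop.wp} the solution exists until it is stopped.

\emph{b) Compactness.} Put $\sigma:=N^{-1}\ln s$. As $N\to\infty$, $k_s(y)$ tends to $1$ for $y<\sigma$ and to $0$ for $y>\sigma$. So every limit point of $k_s\nu^N$ consists of the part of $\nu$ to the left of some point and of a fraction of the atom there. We take $x^\circ$ as independent variable. It follows that $R=\int_0^{x^\circ}Y+o(1)$ uniformly. It also follows that, when $x^\circ\to x\in(0,q)$, the limit points of $\sigma$ lie in $[Y(x-),Y(x)]$. Now \eqref{eq.diff} gives
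\[
\int_0^{x^\circ}\mu\,dh=\int_0^{x^\circ}(h-Y)\,dx+o(1).
\]
Thus $h$ converges uniformly to a Lipschitz function $\tilde H\ge b$ on some interval $[0,\bar x]$. By Helly's theorem $B$ converges pointwise to a nondecreasing function $\tilde B$. With $\tilde\mu:=q+\tilde B-x\le1$ we obtain $\tilde\mu\,d\tilde H/dx=\tilde H-Y$ almost everywhere.

\emph{c) Creep.} We have
\begin{equation}\label{eq.time}
dt=Ne^{N(1+\sigma-h)}\,d\sigma,\qquad dx^\circ\le N\,d\sigma .
\end{equation}
On a compact subinterval of $(0,x_c)$ where $\tilde H-Y<1$, this gives $dt\ge e^{\kappa N}dx^\circ$ for some $\kappa>0$. Since $\int m\,dt\le2$, we find $\tilde\mu=1$ there. As $\tilde H(0)=b<1$, a continuity argument and (A1) show that $\tilde\mu=1$ and $\tilde H=H$ on $(0,\min(x_c,\bar x))$.

\emph{d) Avalanche.} Beyond $x_c$ we have $d\tilde H/dx\ge\tilde H-Y$, so \eqref{eq.aval} applies. By \eqref{eq.time}, the time spent in a compact subinterval of $(x_c,\bar x)$ is exponentially small. Hence $\tilde B$ is constant on $(x_c,\bar x)$. It has no jump at $x_c$, because $\tilde\mu\le1$. Therefore $\tilde H=H\le b+b^+$ throughout. So the solution is stopped at $s=s_*$, and $\bar x=q$ because $c>\ell$. Since $\sigma\le c<H(q)-1$, the bound on the time extends to the end of the cycle. This proves i) and ii). Claim iii) follows from i), as the surviving initial linkages satisfy $\int(1+y^2)(1-k_{s_*})\,d\nu^N\to0$.
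\end{proof}

\subsection{A planar map}

We call an admissible state \emph{atomic} if $\nu(\{0\})>\ln(1/b)$. In that case $H=be^x$ on $[0,x_c]$ and $x_c=\ln(1/b)$. The successor depends only on $(q,D)$:
\begin{equation}\label{eq.succ}
\nu^+([0,y])=1-q+\ln\Big(1+\frac{\min(y,1-b)}{b}\Big),\qquad y\ge0 .
\end{equation}
In particular, with $d(x):=1-(1+x)e^{-x}$,
\begin{equation}\label{eq.map}
q^+=1-q+x_c,\qquad D^+=d(x_c),\qquad x_c=\ln\frac{q}{\vp+D}.
\end{equation}
The differential of this map is
\begin{equation}\label{eq.jac}
(\dot q,\dot D)\mapsto\big(-\dot q-\dot b/b,\ -\dot b\ln(1/b)\big),\qquad\text{where }q\dot b=\dot D-b\dot q .
\end{equation}
For $\vp\in J$ put $x_*:=-\ln\alpha(\vp)\in(0,1/3)$. By \eqref{eq.alpha}, the map \eqref{eq.map} has the fixed point
\[
q_*=\frac{1+x_*}{2},\qquad D_*=d(x_*),\qquad\text{with }b=\alpha .
\]
The corresponding measure \eqref{eq.succ} has support $[0,\ell_*]$ with $\ell_*:=1-\alpha<0.284$, and an atom of mass $A_*:=1-q_*>x_*$. At the fixed point, the differential $M_\vp$ has trace $(1-3x_*)/(1+x_*)\in(0,1)$ and determinant $2x_*/(1+x_*)\in(0,1)$. Its eigenvalues therefore lie in the open unit disc. So $M_\vp$ is a strict contraction, uniformly on $I$, for the norm $|w|_\vp^2:=\sum_{j\ge0}|M_\vp^jw|^2$, which is smooth in $\vp$.

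We also note that $2\vp-\alpha=(2+3x_*)e^{-x_*}-2>0$, since $(2+3x)e^{-x}$ increases on $[0,1/3]$.

The next lemma describes the site at rest. It is proved in the appendix.

\begin{lemma}\label{lem.orbit}
Let $\nu_0:=\delta_0$ and $\nu_{j+1}:=\nu_j^+$.
\begin{enumerate}[i)]
\item If $\vp\in[0.47,0.48]$, all $\nu_j$ are admissible, they are atomic for $j\ge2$, and $(q_j,D_j)\to(q_*,D_*)$ uniformly in $\vp$.
\item If $\vp\in[0.495,0.5]$, then $\nu_0$ and $\nu_1$ are admissible and $q_2<0.48$.
\end{enumerate}
\end{lemma}

\section{An invariant set of stick-slip states}\label{sec.inv}

Choose $\eta>0$ such that $4\eta<\min(\ell_*,A_*-x_*,0.04)$ on $I$, and put $A_0:=A_*-2\eta$. Then choose $r_0>0$ and $\vartheta<1$, independent of $\vp\in I$, with the following property. On the ball (K1) below, the differential \eqref{eq.jac} has $|\cdot|_\vp$-norm at most $\vartheta$, and $q$, $b$, $\ln b$ are within $\eta/4$ of their values at the centre.

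We define $\cK_N(\vp)$ as the convex set of states supported in $(-\infty,1]$ such that
\begin{enumerate}[(K1)]
\item $|(q,D)-(q_*,D_*)|_\vp\le r_0$,
\item $\nu((-\infty,y])\ge A_0+y$ for $1/N\le y\le\ell_*+\eta$,
\item $\nu((\ell_*+\eta,1])\le e^{-2\sqrt N}$,
\item $\int_{y<0}(1+y^2)\,d\nu\le e^{-\sqrt N}$.
\end{enumerate}
Let $\cK_\infty(\vp)$ consist of the states supported in $[0,\ell_*+\eta]$ which satisfy (K1), and (K2) down to $y=0$. If $N\to\infty$ and $\vp^N\to\vp$, any sequence in $\cK_N(\vp^N)$ has a subsequence converging, in the sense $\Rightarrow$, to an element of $\cK_\infty(\vp)$.

For $\nu\in\cK_\infty(\vp)$ we have $Y(x)\le(x-A_0)_+$ and $\ln(1/b)<A_0-\eta$. So $\nu$ is admissible and atomic. Since $\ell_*+\eta<0.3$ and $b,b^+>0.71$, we can and do take $c=1/3$. For any $(q,D)$ satisfying (K1), the measure \eqref{eq.succ} belongs to $\cK_\infty(\vp)$ with a margin. It satisfies (K1) with radius $\vartheta r_0$, its support lies in $[0,\ell_*+\eta/4]$, and
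\begin{equation}\label{eq.margin}
\nu^+([0,y])\ge1-q+\min(y,1-b)\ge A_0+y+\eta/2,\qquad0\le y\le\ell_*+\eta .
\end{equation}
We divide a cycle at $s_1:=N^{-3}$ and at the point $s_2$ where $h(s_2)=1+\eta/2$.

\begin{lemma}\label{lem.improve}
In Proposition~\ref{prop.cycle}, let $\nu\in\cK_\infty(\vp)$, let $\nu^N$ be supported in $(-\infty,1]$, and let $\tilde\vp^N\to\vp$ in $I$. For large $N$, the state $\cT\nu^N$ is supported in $(-\infty,1]$ and satisfies (K1) and (K3) for $\tilde\vp^N$. It satisfies (K4) if $\nu^N$ satisfies (K3), and it satisfies (K2) if $\nu^N$ satisfies (K4).
\end{lemma}
\begin{proof}
The claim on the support and (K1) follow from Proposition~\ref{prop.cycle}\,iii). After translation, the surviving initial linkages lie in $y\le1-h(0)<\ell_*+\eta$. New linkages beyond $\ell_*+\eta$ were formed after $s_2$, so their mass is exponentially small by Proposition~\ref{prop.cycle}\,ii). This gives (K3).

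Only initial linkages can lie in $y<0$ after translation. Those anchored at $y\le0.3$ survive with probability at most $\exp(-e^{N/30})$. If $\nu^N$ satisfies (K3), the others have mass at most $e^{-2\sqrt N}$. This gives (K4).

Let $\nu^N$ satisfy (K4). Since $k_s(y)\le s$ for $y\ge0$, \eqref{eq.xR} and \eqref{eq.diff} give
\begin{equation}\label{eq.early}
x(s_1)+h(s_1)-h(0)\le CN^{-3},\qquad t(s_1)-t(s_1/2)\ge e^{2\eta N},\qquad m(s_1)\le CN^{-3}.
\end{equation}
Hence $B(s_1)=1-q+o(1)$, and these linkages are anchored within $1/N$ of $h(0)$. So $\cT\nu^N((-\infty,1/N])\ge1-q-o(1)$. The function \eqref{eq.succ} is continuous on $[0,\infty)$. It is therefore, up to a uniform $o(1)$, a lower bound for the distribution function of $\cT\nu^N$ on $[1/N,\infty)$. Now (K2) follows from \eqref{eq.margin}.
\end{proof}

\begin{proposition}\label{prop.inv}
For large $N$ the following holds, uniformly for slow loads with $\vp(0)\in I$ and for $\nu\in\cK_N(\vp(0))$. The cycle is completed, with $T\le e^N$, $B\le2$, $h\le2$ and $\mu\ge1/C$. One has $\cT\nu\in\cK_N(\tilde\vp)$ for all $\tilde\vp\in I$ with $|\tilde\vp-\vp(0)|\le1/N$. The bounds \eqref{eq.early} hold, and
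\begin{equation}\label{eq.late}
s_2\le C,\qquad T-t(s_2)\le e^{-\sqrt N},\qquad B(s_2)-B(s_1)=\ln\frac1b+o(1),\qquad T=e^{N(1-b+o(1))}.
\end{equation}
\end{proposition}
\begin{proof}
It suffices to argue along convergent sequences, to which Proposition~\ref{prop.cycle} and Lemma~\ref{lem.improve} apply. Only the first and last claims of \eqref{eq.late} need a further argument. By \eqref{eq.aval}, $x^\circ(s_2)\le x_c+\eta/2+o(1)<A_0-\eta/4$. By (K2), $x^\circ(s)\ge A_0(1-\exp(-s/e))$. Hence $s_2\le C$. Finally $s_1\lambda(s_1)\le T\le s_2\lambda(0)+1$.
\end{proof}

\begin{proposition}\label{prop.entry}
There is $\eta_0>0$ such that the following holds for all large $N$. Let $\nu$ be a state supported in $(-\infty,0]$ with $1-q\le\eta_0$ and $\int y^2d\nu\le\eta_0$. Let the load be slow, with values in $I$ and $\vp(0)\in[0.47,0.48]$. Then at some time $t_0\le Ce^N$ a translate of $\nu_{t_0}$ belongs to $\cK_N(\vp(t_0))$, and $h(t_0)\le C$.
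\end{proposition}
\begin{proof}
By Lemma~\ref{lem.orbit}\,i) there is $j_0$ such that $\nu_{j_0}\in\cK_\infty(\vp)$ for all $\vp\in[0.47,0.48]$. Suppose that the claim fails, with $C=2(j_0+3)$, along a sequence with $N\to\infty$ and $\eta_0\to0$. Then $\nu^N\Rightarrow\delta_0$, and we may assume $\vp^N(0)\to\vp$. We apply Proposition~\ref{prop.cycle} $j_0$ times, each time with a suitable $c$. The resulting states converge to $\nu_{j_0}$. By Lemma~\ref{lem.improve}, three more cycles give first (K1) and (K3), then also (K4), and then also (K2). This is a contradiction.
\end{proof}

\section{Existence and stability of the periodic motion}\label{sec.contr}

Let $\dot\nu$ be the difference of two states supported in $(-\infty,1]$. We denote its mass by $\dot q$ and its first moment by $\dot D$, and we put $W(y):=\dot\nu((-\infty,y])$. We measure it by
\begin{align*}
\xi_0&:=|(\dot q,\dot D)|_\vp,&\xi_1&:=\sup_{0\le y\le1-1/N}N\int_y^{y+1/N}|W|,\\
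\xi_-&:=\int_{-\infty}^0(1+|y|)\,|W|\,dy,&\xi_+&:=\int_{0.3}^1|W-\dot q|\,dy,
\end{align*}
and by the norm
\[
\|\dot\nu\|_\vp:=\xi_0+\gamma_0\,\xi_1+N^5\xi_-+N^7\xi_+,
\]
where $\gamma_0\in(0,1]$ is chosen below. For fixed $N$ this is a weighted $L^1$ norm on distribution functions, and $\cK_N(\vp)$ is bounded and complete for it.

\begin{proposition}\label{prop.contr}
There are $\gamma_0>0$ and $\vartheta_1<1$ such that, for large $N$ and any constant load $\vp\in I$, the map $\cT$ is $\vartheta_1$-Lipschitz on $\cK_N(\vp)$.
\end{proposition}
\begin{proof}
We join two states by a segment $\nu_\theta$, $0\le\theta\le1$. A dot denotes $\partial_\theta$ at fixed $s$. When we differentiate at a given $\theta$, the corresponding $s_2$ is held fixed. We put $\xi:=\xi_0+\xi_1+N^5\xi_-+N^7\xi_+$, and we call a quantity \emph{negligible} if it is $O(N^{-p})$ for every $p$.

\emph{a) Bounds on the solution.} The integrals against $dB$ in \eqref{eq.xR} are negligible, together with their first two $s$-derivatives, because $b>0.7$ and $s\le e^{N/3}$. From (K2), (K4), $s_2\le C$ and \eqref{eq.diff} we obtain
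\begin{equation}\label{eq.smooth}
\frac1C\le x',h'\le C,\qquad|x''|\le C,\qquad|R'|+|R''|\le\frac CN\qquad\text{on }[s_1/2,s_2].
\end{equation}
Write $\tau:=t(s)-t(r)$ for $r\le s$. By \eqref{eq.diff}, $m(s)=m(0)e^{-t(s)}+\int_0^se^{-\tau}dx(r)$. Since $\lambda$ decreases, $\tau\ge\lambda(s)(s-r)$. With \eqref{eq.early} this gives $B'=\lambda m\le C$ on $[s_1,s_2]$. Next consider
\[
\Lambda(s):=N\int_0^se^{-\tau}m(r)\,dt(r)=Nm(0)\,t(s)e^{-t(s)}+N\int_0^s\tau e^{-\tau}dx(r).
\]
Clearly $\Lambda\le N$. For $s_1\le r\le s\le s_2$, the bound $h'\ge1/C$ gives $\tau\le C\lambda(r)/N$. The part of the last term with $r\ge s_1$ is thus at most $C\int e^{-\tau}\lambda(r)\,dr\le C$. By \eqref{eq.early} and \eqref{eq.late} we conclude that
\begin{equation}\label{eq.Lambda}
\Lambda\le C\ \text{ on }[s_1,s_*],\qquad\int_0^{s_*}\Lambda\,dh\le C .
\end{equation}

\emph{b) Variation of the data.} We use $\int\psi\,d\dot\nu=\psi(1)\dot q-\int_{-\infty}^1\partial_y\psi\,W\,dy$ for $\psi=k_s$, for $\psi=yk_s$ and for their $s$-derivatives. With $w:=se^{-Ny}$ one has
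\[
|\partial_yk_s|=Nwe^{-w},\qquad\partial_sk_s=e^{-Ny}e^{-w},\qquad|\partial_y\partial_sk_s|=Ne^{-Ny}|1-w|e^{-w}.
\]
On $[0,1]$ we sum over intervals of length $1/N$ and use $\xi_1$. The half-line $y<0$ contributes at most $CN\xi_-$, or $CN\xi_-/s$ for the $s$-derivatives. The result is
\begin{equation}\label{eq.input}
\begin{aligned}
&|\dot x^\circ|+|\dot R^\circ|\le C\xi\ \text{ on }[0,s_*],\qquad|\dot x^\circ|+|\dot R^\circ|\le CN^{-3}\xi\ \text{ on }[0,s_1],\\
&|(\dot x^\circ)'|+N|(\dot R^\circ)'|\le C\xi\ \text{ on }[s_1,s_2].
\end{aligned}
\end{equation}
For the new linkages we use the identity
\begin{equation}\label{eq.ibp}
\partial_\theta\int_0^sg(h(r),r)\,dB=g(h(s),s)\dot B(s)+\int_0^s\partial_1g\,(\dot h\,dB-\dot B\,dh)-\int_0^s\partial_2g\,\dot B\,dr .
\end{equation}
It shows that the variations of $x-x^\circ$, $R-R^\circ$ and of their $s$-derivatives are negligible multiples of $\sup_{[0,s]}(|\dot h|+|\dot B|)$.

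\emph{c) Variation of the solution.} Differentiating \eqref{eq.sys} gives
\begin{align}
\dot B(s)&=\int_0^se^{-\tau}\big(\dot x-\dot q-Nm\dot h\big)(r)\,dt(r),\label{eq.V2}\\
\mu\dot h&=\dot D-\dot R+h(\dot x-\dot q)+\int_0^s(\dot h\,dB-\dot B\,dh).\label{eq.V1}
\end{align}
Let $P(s):=\sup_{[0,s]}|\dot h|$. From \eqref{eq.V2} and b) we first get $\sup_{[0,s]}|\dot B|\le C\xi+2NP$, and then $|\dot B|\le C\xi+(1+\Lambda)P$. Inserting this in \eqref{eq.V1} yields
\[
P(s)\le C\xi+C\int_0^sP\,\big(dB+(1+\Lambda)\,dh\big).
\]
By \eqref{eq.Lambda} and Gronwall's lemma,
\begin{equation}\label{eq.apriori}
|\dot h|\le C\xi,\qquad|\dot B|+|\dot m|\le C(1+\Lambda)\xi .
\end{equation}
Consequently \eqref{eq.input} also holds for $\dot x$ and $\dot R$. Since $q\dot b=\dot D-b\dot q$, equation \eqref{eq.V1} can be written as
\[
\mu(\dot h-\dot b)-\int_0^s(\dot h-\dot b)\,dB=\dot bx-(h-b)\dot q+h\dot x-\dot R-\int_0^s\dot B\,dh .
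\]
On $[0,s_1]$ the right hand side is $O(N^{-2}\xi)$, so
\begin{equation}\label{eq.layer}
|\dot h-\dot b|\le CN^{-2}\xi\qquad\text{on }[0,s_1].
\end{equation}

\emph{d) Variation at fixed position.} On $[s_1,s_2]$ we use $h$ as the independent variable. Let $\Delta:=\partial_\theta-(\dot h/h')\partial_s$ be the $\theta$-derivative at fixed $h$, and let a subscript $h$ denote $d/dh$. By \eqref{eq.diff},
\[
x_h=\frac{1-m}{h-R'/x'},\qquad m_h=x_h-m\,t_h,\qquad t_h=\frac{e^{N(1-h)}x_h}{x'} .
\]
The bounds of a)--c) give $|\Delta m|+|\Delta(x')|\le C\xi$ and $|\Delta(R'/x')|\le C\xi/N$. Hence
\[
|\Delta x_h|\le C(|\Delta m|+\xi/N),\qquad|\Delta\ln t_h|\le C\xi .
\]
The second bound contains no factor $N$, because $\Delta$ does not act on $e^{N(1-h)}$. We apply Duhamel's formula to
\[
(\Delta m)_h+t_h\Delta m=\Delta x_h-m\,t_h\,\Delta\ln t_h .
\]
The last term contributes at most $C\xi\Lambda/N\le C\xi/N$. Put $E:=e^{-(t-t(s_1))}$. Then $\int E\,dh$ and $E(s_2)$ are negligible, since $t_h\ge e^{\eta N}/C$ for $h\le1-\eta$, and $h(s_1)<1-2\eta$. Gronwall's lemma gives
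\[
|\Delta m|\le C\xi\,(E+1/N).
\]
At $s_1$ we have $x_h=1/b+O(1/N)$, so $\Delta x=\dot x-x_h\dot h=-\dot b/b+O(\xi/N)$ there by \eqref{eq.input} and \eqref{eq.layer}. Integrating the bound on $\Delta x_h$ extends this formula to $[s_1,s_2]$. As $B=1-q+x-m$, we arrive at
\begin{equation}\label{eq.DB}
\Delta B=\omega+O\big(\xi(E+1/N)\big),\qquad\omega:=-\dot q-\dot b/b .
\end{equation}

\emph{e) Variation of the return map.} Let $\psi\in C^1$ satisfy $|\psi|\le L(1+y^2)$ and $|\partial_y\psi|\le L(1+|y|)$. We write $\int\psi\,d(\cT\nu)=I_1+I_2+I_3$, where
\begin{gather*}
I_1:=\int_0^{s_2}\psi(h-b)\,dB,\qquad I_3:=\int\psi(y-b)(1-k_{s_*}(y))\,d\nu,\\
I_2:=\int_{s_2}^{s_*}\psi(h-b)\lambda m\,dr-\int_0^{s_*}\psi(h-b)k_{s_*-r}(h)\,dB .
\end{gather*}
By \eqref{eq.late}, \eqref{eq.ibp} and \eqref{eq.apriori}, $\dot I_2$ is a negligible multiple of $L\xi$. In $\dot I_3$, the term containing $\dot b$ is such a multiple by (K3). The other term is $\int\chi\,d\dot\nu$ with $\chi:=\psi(\cdot-b)(1-k_{s_*})$. It equals
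\[
\chi(0.3)\dot q-\int_{-\infty}^{0.3}\partial_y\chi\,W\,dy-\int_{0.3}^1\partial_y\chi\,(W-\dot q)\,dy .
\]
On $y\le0.3$, both $\chi$ and $\partial_y\chi$ are negligible multiples of $L$. The last integral is at most $CNL\xi_+$. Therefore $|\dot I_3|\le CN^{-6}L\xi$.

For the main term, \eqref{eq.ibp} gives
\[
\dot I_1=\psi(h(s_2)-b)\dot B(s_2)+\int_0^{s_2}\partial_y\psi(h-b)\big((\dot h-\dot b)\,dB-\dot B\,dh\big).
\]
By \eqref{eq.early}, \eqref{eq.apriori} and \eqref{eq.layer}, the interval $[0,s_1]$ contributes $O(N^{-2}\xi\sup|\partial_y\psi|)$. On $[s_1,s_2]$ the last bracket equals $-\Delta B\,dh-\dot b\,dB$. Moreover $\dot B(s_2)-\Delta B(s_2)$ is a negligible multiple of $\xi$, because $B'(s_2)\le e^{-N\eta/2}$. With \eqref{eq.DB} we obtain
\begin{equation}\label{eq.I1}
\dot I_1=\psi(0)\,\omega-\dot b\int_{s_1}^{s_2}\partial_y\psi(h-b)\,dB+O\Big(\frac\xi N\Big(\sup|\psi|+\int|\partial_y\psi|+\frac1N\sup|\partial_y\psi|\Big)\Big),
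\end{equation}
where the norms of $\psi$ are taken on $[0,0.3]$.

\emph{f) Conclusion.} Each of the four seminorms is a supremum over test functions. We denote their values for the difference of the two images by $\xi_0^+,\xi_1^+,\xi_-^+,\xi_+^+$, and we bound them by integrating the estimates of e) in $\theta$.
\begin{itemize}
\item For $\psi=1$ and $\psi=y$, formulas \eqref{eq.I1} and \eqref{eq.late} reproduce \eqref{eq.jac} up to $o(1)\xi$. So $\xi_0^+\le\vartheta\xi_0+o(1)\xi$.
\item For $\xi_1^+$ we take $\psi(1)=0$, with $|\partial_y\psi|\le N$ supported in an interval of length $1/N$ in $[0,1]$. Since $B_h\le C$ on $[s_1,s_2]$, we get $\xi_1^+\le C\xi_0+C\xi/N$.
\item For $\xi_-^+$ we take $\psi=0$ on $[0,\infty)$. Only $I_3$ is present, and $N^5\xi_-^+\le C\xi/N$.
\item For $\xi_+^+$ we take $\psi=0$ on $(-\infty,0.3]$. Only $I_2$ is present, since $1+\eta/2-b<0.3$. So $N^7\xi_+^+\le C\xi/N$.
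\end{itemize}
The Lipschitz constant is thus at most $\vartheta+C\gamma_0+o(1)/\gamma_0$. We choose $\gamma_0$ small and then $N$ large.
\end{proof}

We also need a cruder estimate, for fixed $N$. Consider one cycle from $\nu\in\cK_N(\vp(0))$ with a slow load $\vp(t)$, and one from $\tilde\nu\in\cK_N(\tilde\vp)$ with a constant load $\tilde\vp$. The Lipschitz dependence noted after \eqref{eq.diff} applies on $[0,s_*]$. Testing $I_1$, $I_2$ and $I_3$ as above, we get
\begin{equation}\label{eq.lip}
\|\cT\nu-\cT\tilde\nu\|_{\tilde\vp}+|T-\tilde T|+\sup_{[0,s_*]}|h-\tilde h|\le C_N\Big(\|\nu-\tilde\nu\|_{\tilde\vp}+\sup_{t\le T}|\vp(t)-\tilde\vp|\Big).
\end{equation}

\begin{theorem}\label{thm.per}
Under Assumption~\ref{ass.rates}, let $\beta$ be large enough, depending on $I$, and let $f=\vp\ln\beta$ with a constant $\vp\in I$. Then $\cT$ has a unique fixed point $\bar\nu(\vp)$ in $\cK_N(\vp)$, and it attracts $\cK_N(\vp)$ at a geometric rate. For every $\e>0$ it generates a solution of \eqref{eq.rho}--\eqref{eq.z} for which $\rho_\e$ and $z_\e-V_\beta(\vp)t$ are periodic in time. The speed $V_\beta$ does not depend on $\e$ and is Lipschitz on $I$. As $\beta\to\infty$, uniformly on $I$,
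\[
V_\beta(\vp)=\beta^{\alpha(\vp)+o(1)},\qquad\min\mu\to q_*<\tfrac23,\qquad\max\mu\to1 .
\]
\end{theorem}
\begin{proof}
The set $\cK_N(\vp)$ contains the measure \eqref{eq.succ} built from $(q_*,D_*)$. Propositions~\ref{prop.inv} and \ref{prop.contr} and Banach's theorem give $\bar\nu$. The iterates of that measure have nonnegative elongations, hence so has $\bar\nu$. We repeat its cycle in both time directions. The contribution of very old linkages tends to zero, so this gives a periodic solution for Bell's law.

In one cycle, of duration $\bar T$, the position $h$ increases by $\bar b$. In the original units the mean speed is therefore
\[
V_\beta:=\beta N\,\bar b/\bar T .
\]
By Proposition~\ref{prop.cycle}, limit points of $(\bar q,\bar D)$ as $N\to\infty$ are fixed points of \eqref{eq.map} in the ball (K1). Hence $(\bar q,\bar D)\to(q_*,D_*)$ and $\bar b\to\alpha$. The asymptotics follow from \eqref{eq.late} and Proposition~\ref{prop.cycle}\,i).

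Finally, if $|\vp-\tilde\vp|\le1/N$, then $\bar\nu(\vp)\in\cK_N(\tilde\vp)$ by Proposition~\ref{prop.inv}. By \eqref{eq.lip}, the return map for $\tilde\vp$ moves it by at most $C_N|\vp-\tilde\vp|$. The contraction property shows that $\bar\nu$ is Lipschitz in $\vp$. By \eqref{eq.lip} so are $\bar b$, $\bar T$ and $V_\beta$.
\end{proof}

\section{The limit of instantaneous turnover}\label{sec.lim}

\begin{theorem}\label{thm.main}
There are $\beta_0$ and $\eta_0>0$, depending only on $I$, with the following property. Let Assumptions~\ref{ass.rates} and \ref{ass.data} hold with $\beta\ge\beta_0$. Suppose that $\vp:=f/\ln\beta$ takes values in $I$ and that $\vp(0)\in[0.47,0.48]$. Then, for all small $\e$, the solution of \eqref{eq.rho}--\eqref{eq.z} exists on $[0,T_0]$, and
\[
\sup_{[0,T_0]}|z_\e-z_0|\le K\e,\qquad\text{where}\quad\dt z_0=V_\beta(\vp(t)),\quad z_0(0)=0,
\]
with $K$ independent of $\e$. The limit satisfies $F(\dt z_0(t))<f(t)$ for every $t$. More precisely, uniformly as $\beta\to\infty$,
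\[
\frac{F(\dt z_0)}{f}=\frac{\alpha(\vp)}{2\vp}+o(1).
\]
\end{theorem}
\begin{proof}
We extend $f$ by a constant beyond $T_0$ and return to the scaled time. There $|\dt\vp|\le\e\operatorname{Lip}(f)$, so the load is slow for small $\e$. Constants may now depend on $N$, $T_0$ and $\operatorname{Lip}(f)$. The initial state satisfies the hypotheses of Proposition~\ref{prop.entry}. Together with Proposition~\ref{prop.inv}, this gives times $t_0<t_1<\dots$ with $1\le t_{j+1}-t_j\le e^N$ at which the translated state $\nu^j$ lies in $\cK_N(\vp_j)$, where $\vp_j:=\vp(t_j)$. In particular the solution is global.

Put $e_j:=\|\nu^j-\bar\nu(\vp_j)\|_{\vp_j}$. By \eqref{eq.lip}, freezing the load during one cycle causes an error $O(\e)$. Both $\bar\nu(\vp)$ and the norm are Lipschitz in $\vp$. So Proposition~\ref{prop.contr} gives
\[
e_{j+1}\le(1+C_N\e)\,\vartheta_1e_j+C_N\e .
\]
For small $\e$ it follows that $e_j\le C_N(\vartheta_2^j+\e)$ with some $\vartheta_2<1$. Using \eqref{eq.lip} again,
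\[
\Big|h(t_{j+1})-h(t_j)-\frac1{\beta N}\int_{t_j}^{t_{j+1}}V_\beta(\vp(t))\,dt\Big|\le C_N(e_j+\e).
\]
The original interval $[0,T_0]$ contains $O(1/\e)$ cycles, so the sum of these errors is bounded. The interval $[0,t_0]$ and an incomplete last cycle also give bounded errors. Multiplying by $\e N$ proves the convergence. The last claims follow from Theorem~\ref{thm.per}, Lemma~\ref{lem.F} and $\alpha<2\vp$.
\end{proof}

\begin{remark}
Let $f$ be constant. By Lemma~\ref{lem.F}, $F(v)=f$ has a solution $v=\beta^{2\vp+o(1)}$. With the corresponding steady data, $z_\e=vt$ solves \eqref{eq.rho}--\eqref{eq.z} for every $\e$. The same load thus produces two different limit velocities. No relation giving $\dt z_0$ as a function of $f$ can hold for all data.
\end{remark}

The failure of \eqref{eq.formal} is not caused by the unboundedness of Bell's law.

\begin{corollary}\label{cor.bounded}
Let $\kappa>0$, and replace the off-rate by the bounded Lipschitz function $\min(e^{|u|},\beta^4)$. Keep the other hypotheses of Theorem~\ref{thm.main}, with $\beta_0$ and $\eta_0$ depending also on $\kappa$. Then every sequence $\e\to0$ has a subsequence along which $z_\e$ converges uniformly. Every limit $z_0$ is Lipschitz and satisfies
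\[
\beta^{\alpha(\vp(t))-\kappa}\le\dt z_0(t)\le\beta^{\alpha(\vp(t))+\kappa}\qquad\text{for a.e. }t .
\]
For small $\kappa$, it therefore violates \eqref{eq.formal} almost everywhere.
\end{corollary}
\begin{proof}
Proposition~\ref{prop.wp} applies to $\zeta_N(u)=\min(e^{N(u-1)},e^{3N})$. We keep the definitions of $s$ and $x^\circ$. In the cycles used for Propositions~\ref{prop.inv} and \ref{prop.entry} one has $h\le b+b^++1<3$. So only initial linkages with $y<-1$ feel the truncation. Their contribution to $x$ and $R$ is $o(1)$ in Proposition~\ref{prop.cycle}, and $O(e^{-\sqrt N})$ under (K4). They survive no better than a linkage anchored at $y=-1$. The proofs of Proposition~\ref{prop.cycle} and of Section~\ref{sec.inv} use nothing else about them, and remain valid.

Take $\eta<\kappa$. Each cycle in $\cK_N$ moves $h$ by an amount in $[0.7,1]$. It lasts $e^{N(1-b+o(1))}$, with $|b-\alpha|\le\eta/4$. Summing over cycles gives the compactness and the bounds. The last claim follows from Lemma~\ref{lem.F}.
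\end{proof}

\section{Tear-off below the maximal steady force}\label{sec.tear}

By Lemma~\ref{lem.F}, steady sliding can carry every load up to $(1/2-o(1))\ln\beta$. A site at rest cannot.

\begin{theorem}\label{thm.tear}
Let Assumptions~\ref{ass.rates} and \ref{ass.data} hold, with $\beta$ large and $\eta_0$ small enough, and let $f(0)/\ln\beta\in[0.495,0.5]$. Then, for all small $\e$, the maximal time of existence for \eqref{eq.rho}--\eqref{eq.z} is at most $3\e$, and $\mu$ tends to zero at that time.
\end{theorem}
\begin{proof}
Only scaled times up to $3e^N$ matter. On this interval the load is slow and $\vp\ge0.49$, provided $\e$ is small. We argue along sequences as in Proposition~\ref{prop.entry}, using Lemma~\ref{lem.orbit}\,ii). After two cycles, hence before the scaled time $2e^N$, we have $\mu<0.485$. By \eqref{eq.ode} and Jensen's inequality,
\[
\dt\mu\le1-\mu\,e^{N(0.49/\mu-1)}\le-1
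\]
as long as $\mu\le0.485$, if $N$ is large. So $T^*\le2e^N+1$. Since $\mu$ decreases, Proposition~\ref{prop.wp} shows that it tends to zero.
\end{proof}

\appendix
\section{The orbit of the state at rest}

\begin{proof}[Proof of Lemma~\ref{lem.orbit}]
We write $x_j$ for the number $x_c$ associated with $\nu_j$.

\emph{a) The first two states.} Let $\vp\in[0.47,0.5]$. The state $\delta_0$ is admissible, with $b_0=\vp$ and $x_0=\ln(1/\vp)<1$. Its successor has
\[
q_1=x_0,\qquad Y(x)=\vp(e^x-1),\qquad\ell_1=1-\vp,\qquad b_1=\frac1{x_0}-\vp\in(0.85,0.95).
\]
The function $U:=H-Y$ equals $e^x(b_1-\vp x)$, which increases on $[0,0.43]$. Moreover $U(x_0-w)-1$ has the sign of $G(\vp)-(e^w-w)$, where
\[
G(\vp):=\frac{e^{x_0}}{x_0}-1-x_0
\]
increases with $\vp$. One has
\begin{align*}
G(0.47)&>1.0629>e^{0.334}-0.334,\\
G(0.48)&<1.105<e^{0.43}-0.43,\\
G(0.495)&>1.169>e^{0.52}-0.52 .
\end{align*}
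So $\nu_1$ is admissible, and $q_2=1-(x_0-x_1)$. This gives $q_2<0.48$ for $\vp\ge0.495$, which is ii). It also gives $0.57<q_2<0.666$ for $\vp\in[0.47,0.48]$, the range we consider from now on.

\emph{b) The third state.} The state $\nu_2$ has an atom of mass $1-x_0\in(0.244,0.267)$ at the origin. We have $x_1=q_2-1-\ln\vp\in(0.30,0.43)$. Since $0.85\le U\le1$ on $[0,x_1]$,
\[
\ell_2\le x_1,\qquad0.425\,x_1^2\le D_2\le0.5\,x_1^2 .
\]
Define $x_2:=\ln(q_2/(\vp+D_2))$ and $q_3:=1-q_2+x_2$. First,
\[
e^{x_2}\le\frac{q_2}{0.47+0.425\,(q_2-0.267)^2}.
\]
The right hand side increases with $q_2$ and is less than $1.24$ at $0.666$. Hence $x_2<0.22$ and $q_3<0.65$. Second,
\[
q_3\ge1-q_2+\ln q_2-\ln\Big(\vp+\tfrac12(q_2-1-\ln\vp)^2\Big).
\]
The right hand side decreases with $\vp$ and is concave in $q_2$. For $\vp=0.48$ it exceeds $0.509$ at $q_2=0.57$ and $0.507$ at $q_2=0.666$. Hence $q_3>0.507$ and $x_2=q_2+q_3-1>0$. So $\nu_2$ is admissible and atomic, and $(q_2,q_3)$ lies in the square $Q:=[0.504,0.666]^2$.

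\emph{c) The following states.} Suppose that $\nu_j$ is admissible and atomic, with $(q_j,q_{j+1})\in Q$. Then $x_j=q_j+q_{j+1}-1\in[0.008,0.332]$. Applied to $(q_{j+1},D_{j+1})$, the map \eqref{eq.map} gives $q_{j+2}=\Psi(q_{j+1},q_j)$, where
\[
\Psi(p,q):=1-p+\ln p-L(p+q-1),\qquad L(x):=\ln(\vp+d(x)).
\]
On $(0,1/3]$ one has $0<dL/dx<1/2$, because $(1+3x)e^{-x}\le2e^{-1/3}<1+\vp$. On $Q$ we also have $1/2<1/p-1<0.99$. Therefore
\[
\partial_p\Psi>0>\partial_q\Psi,\qquad|\partial_p\Psi|+|\partial_q\Psi|=1/p-1<0.99 .
\]
The extrema of $\Psi$ on $Q$ are attained at the two corners where $p+q-1=0.17$. Now $d(0.17)=0.0129\ldots$, and
\[
0.666\,e^{-0.332}<0.478<\vp+d(0.17)<0.499<0.504\,e^{-0.008}.
\]
These inequalities say that $\Psi(0.666,0.504)<0.666$ and $\Psi(0.504,0.666)>0.504$. So $(q_{j+1},q_{j+2})\in Q$. It follows that
\[
0<x_{j+1}\le0.332<1-q_j=\nu_{j+1}(\{0\}),\qquad\ell_{j+1}=1-e^{-x_j}<0.29<b_{j+1}.
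\]
Hence $\nu_{j+1}$ is admissible and atomic, which completes the induction.

Finally, each increment $|q_{j+1}-q_j|$ with $j\ge4$ is at most $0.99$ times the larger of the two preceding ones. So $q_j$ converges geometrically, uniformly in $\vp$. The limit gives a fixed point of \eqref{eq.map} with $x_c\in(0,1/3)$, which is $(q_*,D_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~Allouch and V.~Mili\v si\'c. Friction mediated by transient elastic linkages: extension to loads of bounded variation. \emph{J. Integral Equations Appl.}, 34(3):267--294, 2022.

\bibitem{Bell} G.~I. Bell. Models for the specific adhesion of cells to cells. \emph{Science}, 200:618--627, 1978.

\bibitem{CO} C.~E. Chan and D.~J. Odde. Traction dynamics of filopodia on compliant substrates. \emph{Science}, 322:1687--1691, 2008.

\bibitem{CTV} Q.~Cormier, E.~Tanr\'e, and R.~Veltz. Hopf bifurcation in a mean-field model of spiking neurons. arXiv:2008.11116.

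\bibitem{Duke} T.~A.~J. Duke. Molecular model of muscle contraction. \emph{Proc. Natl. Acad. Sci. USA}, 96:2770--2775, 1999.

\bibitem{FKU} A.~E. Filippov, J.~Klafter, and M.~Urbakh. Friction through dynamical formation and rupture of molecular bonds. \emph{Phys. Rev. Lett.}, 92:135503, 2004.

\bibitem{HK} Z.~Hal\'asz and F.~Kun. Slip avalanches in a fiber bundle model. arXiv:1010.3917.

\bibitem{MO1} V.~Mili\v si\'c and D.~Oelz. On the asymptotic regime of a model for friction mediated by transient elastic linkages. \emph{J. Math. Pures Appl.}, 96(5):484--501, 2011.

\bibitem{MO2} V.~Mili\v si\'c and D.~Oelz. On a structured model for load-dependent reaction kinetics of transient elastic linkages mediating nonlinear friction. \emph{SIAM J. Math. Anal.}, 47(3):2104--2121, 2015.

\bibitem{MO3} V.~Mili\v si\'c and D.~Oelz. Tear-off versus global existence for a structured model of adhesion mediated by transient elastic linkages. \emph{Commun. Math. Sci.}, 14, 2016. arXiv:1506.00824.

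\bibitem{MO4} V.~Mili\v si\'c and D.~Oelz. Space dependent adhesion forces mediated by transient elastic linkages: new convergence and global existence results. arXiv:1706.02650.

\bibitem{MS} V.~Mili\v si\'c and C.~Schmeiser. Asymptotic limits for a non-linear integro-differential equation modelling leukocytes' rolling on arterial walls. arXiv:2011.06965.

\bibitem{OS} D.~Oelz and C.~Schmeiser. Derivation of a model for symmetric lamellipodia with instantaneous cross-link turnover. \emph{Arch. Ration. Mech. Anal.}, 198(3):963--980, 2010.

\bibitem{PSR} B.~Perthame, D.~Salort, and C.~Rieutord. Strongly nonlinear age structured equation, time-elapsed model and large delays. arXiv:2503.09157.

\bibitem{SS} B.~Sabass and U.~S. Schwarz. Modeling cytoskeletal flow over adhesion sites: competition between stochastic bond dynamics and intracellular relaxation. \emph{J. Phys.: Condens. Matter}, 22:194112, 2010.

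\bibitem{Sch} A.~Schallamach. A theory of dynamic rubber friction. \emph{Wear}, 6(5):375--382, 1963.

\bibitem{Sens} P.~Sens. Rigidity sensing by stochastic sliding friction. arXiv:1310.8165.

\bibitem{SW} M.~Srinivasan and S.~Walcott. Binding site models of friction due to the formation and rupture of bonds. \emph{Phys. Rev. E}, 80:046124, 2009.

\end{thebibliography}
\end{document}
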